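\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.3em,label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Hol}{\mathcal H(\D)}
\newcommand{\Conf}{\mathcal N(\D)}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eqd}{\overset d=}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[Analytic realizations by a second-moment bound]
{Analytic realizations of hyperbolic determinantal processes by a second-moment bound}
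\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang, Guo, Hou and Zhou proved that the invariant hyperbolic determinantal
process of any positive parameter is the zero set of a limit in law of
normalized finite Blaschke products. We give a simpler proof. The matrix
inequality $\det Q\le e^{\tr(Q-I)}$, Jensen's inequality and the mean value
property show that the renormalized Blaschke product over the points of
modulus at least $R$ is within $O(\sqrt{1-R})$ of $1$ in mean, uniformly in
the number of points. This one estimate constructs the limit from its zeros
and proves convergence, with no compactness argument. We also recover the
M\"obius covariance, the classification of covariant realizations,
continuity in the parameter, and the integer models.
\end{abstract}
\maketitle

\section{Introduction}

The weighted Bergman kernels of the unit disk define M\"obius invariant
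determinantal laws $H_\alpha$, $\alpha>0$. For integer $\alpha$ these
describe the zeros of determinants of Gaussian matrix power series, by
theorems of Peres and Vir\'ag~\cite{PV} for $\alpha=1$ and
Krishnapur~\cite{K} in general. Krishnapur raised the problem of finding a
random analytic function for the other values of $\alpha$. Fang, Guo, Hou
and Zhou~\cite{FGHZ} solved it by taking a limit of finite Blaschke products.

This paper gives a simpler proof of their realization theorem,
Theorem~\ref{thm:main} below. The proof occupies
Sections~\ref{sec:prelim} and~\ref{sec:realization}. The remaining sections
derive the two companion theorems of~\cite{FGHZ} from the same construction.
No result of~\cite{FGHZ} is assumed.

\subsection{The model and the three theorems}

Write $\D$ for the unit disk, $\T$ for the unit circle, $D_R=\{|z|<R\}$,
and $dm$ for area. The space $\Hol$ of analytic functions carries locally
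uniform convergence, and the space $\Conf$ of locally finite configurations
carries vague convergence. The zeros of $f\not\equiv0$, with multiplicity,
form the configuration $Z(f)$.

For $\alpha>0$, the functions $e_n(z)=\binom{n+\alpha}{n}^{1/2}z^n$ are
orthonormal with respect to
$d\mu_\alpha=\frac\alpha\pi(1-|z|^2)^{\alpha-1}dm$. For $1\le N\le\infty$,
let $\Xi_{N,\alpha}$ be the determinantal process with reference measure
$\mu_\alpha$ and kernel
\[
 K_{N,\alpha}(z,w)=\sum_{0\le n<N}e_n(z)\overline{e_n(w)}.
\]
Thus $K_{\infty,\alpha}(z,w)=(1-z\bar w)^{-\alpha-1}$, and $H_\alpha$ is the
law of $\Xi_{\infty,\alpha}$. For finite $N$ the process has $N$ points, and
we set
\[
 F_{N,\alpha}(z)=N^{\alpha/2}\prod_{x\in\Xi_{N,\alpha}}\frac{z-x}{1-\bar xz}.
\]
In terms of the Barnes $G$-function, define
\[
 M_\alpha(u)=\frac{G(1+\alpha+u)}{G(1+\alpha)G(1+u)},\qquad
 c_\alpha=\tfrac12(\log M_\alpha)'(0),\qquad
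 v_\alpha=\tfrac14(\log M_\alpha)''(0).
\]
The following statements are Theorems~1.1--1.3 of~\cite{FGHZ}.

\begin{theorem}[Realization and reconstruction]\label{thm:main}
Let $\alpha>0$. There exists a random $F_\alpha\in\Hol$ such that:
\begin{enumerate}
\item $F_\alpha(0)\ne0$ almost surely, $Z(F_\alpha)\sim H_\alpha$, and, as
$N\to\infty$,
\[
 (F_{N,\alpha},\Xi_{N,\alpha})\Longrightarrow(F_\alpha,Z(F_\alpha))
 \quad\text{in }\Hol\times\Conf.
\]
\item For certain Borel maps $T_0:\Conf\to\R$ and $P:\Conf\to\Hol$, which
satisfy $P_\xi(0)=1$ and $Z(P_\xi)=\xi$ on a Borel set $\mathscr G_\alpha$
of full $H_\alpha$ measure, one has almost surely
\[
 |F_\alpha(0)|=e^{c_\alpha-T_0(\Xi)},\qquad F_\alpha/F_\alpha(0)=P_\Xi,
 \qquad\text{where }\Xi=Z(F_\alpha).
\]
The variable $U=F_\alpha(0)/|F_\alpha(0)|$ is uniform on $\T$ and
independent of $\Xi$. Any independent pair $(U,\Xi)$ with these marginals
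gives $Ue^{c_\alpha-T_0(\Xi)}P_\Xi\eqd F_\alpha$.
\item $\E|F_\alpha(0)|^{2u}=M_\alpha(u)$ when $\operatorname{Re}u>-1$, and
$|F_\alpha(0)|^{2u}$ is not integrable when $\operatorname{Re}u\le-1$.
\end{enumerate}
\end{theorem}

For $\phi\in\Aut(\D)$ with $a=\phi^{-1}(0)$, put
\[
 C_{\alpha,\phi}(z)=\frac{(1-\bar az)^\alpha}{(1-|a|^2)^{\alpha/2}},
 \qquad \mathcal T_\phi f=\frac{f\circ\phi}{C_{\alpha,\phi}},
\]
using the principal power. Call a random $F\in\Hol$ \emph{covariant} if
$\mathcal T_\phi F\eqd F$ for all $\phi$.

\begin{theorem}[Covariance and classification]\label{thm:class}
Let $\alpha>0$.
\begin{enumerate}
\item $F_\alpha$ is covariant.
\item Suppose that $F(0)\ne0$ almost surely, $Z(F)\sim H_\alpha$ and
$\log|F(0)|\in L^2$. Then $F$ is covariant exactly when $F\eqd SF_\alpha$
for some $S>0$ independent of $F_\alpha$. In that case the law of $F$
determines that of $S$.
\item A covariant $F$ as in \textup{(ii)} has the law of $F_\alpha$ exactly
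when $\log|F(0)|$ has mean $c_\alpha$ and variance $v_\alpha$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Continuity and integer parameters]\label{thm:cont}
\leavevmode
\begin{enumerate}
\item The law of $F_\alpha$ on $\Hol$ is weakly continuous in $\alpha>0$.
\item If $G_0,G_1,\ldots$ are $m\times m$ matrices all of whose entries are
independent standard complex Gaussians, then
$F_m\eqd\det\bigl(\sum_{n\ge0}G_nz^n\bigr)$ in $\Hol$.
\end{enumerate}
\end{theorem}

\subsection{Proof mechanism and earlier work}

The difficulty in Theorem~\ref{thm:main} is the effect of the points near
$\T$, whose Blaschke product diverges. In~\cite{FGHZ} it is handled by
compactness. That proof establishes tightness, constructs a regularized
linear statistic for $\log|F(0)|$ and for each derivative of $\log F$ at
$0$, and proves their joint convergence with cutoffs at both the origin and
the boundary. It then rebuilds each subsequential limit from its Taylor
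coefficients. A product formula is obtained afterwards by a further
estimate~\cite[Proposition~3.6 and Lemma~3.7]{FGHZ}.

We estimate the product itself. Let $B$ be the Blaschke product over the
points in an annulus with inner radius $R$, multiplied by the positive
constant that makes $\E\log B(0)=0$. Then $\E B(0)\ge1$, so the mean value
property bounds the mean square of $B-1$ on a circle by the mean square of
$B$, minus $1$. A determinant is at most the exponential of a trace, and this
gives
\[
 \E|B(z)|^2\le\exp\Bigl(\alpha\,\frac{1-R^2}{1-|z|^2}\Bigr)
 \qquad\text{for every }N\le\infty.
\]
Hence the outer points contribute a factor close to $1$. The limit is an
absolutely convergent product over annuli, and its zeros and measurability
can be read off from the definition. Tightness, subsequences, logarithmic
derivatives, the cutoff at the origin and the Taylor reconstruction are not
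needed. Neither is the independence of the radii.

The closest antecedent of the method is Bufetov's regularization of positive
multiplicative functionals~\cite[Section~4]{B18}, which pairs Jensen's
inequality with determinant estimates. Bufetov and Qiu~\cite{BQ} applied such
functionals to the modulus of a Blaschke product at a fixed point. See
also~\cite[Proposition~1.1]{B22}, where for $\alpha=1$ the outer factor is
split off by Cauchy--Schwarz, as it is here. What we add is the passage from
the modulus to the analytic function by the mean value property, with a bound
uniform in $N$. Second moments of Blaschke-type products with independent
arguments go back to LeBlanc~\cite{Le} and Bomash~\cite{Bo}. The comparison
of determinantal and Poisson processes in Lemma~\ref{lem:det} is well known;
see~\cite{BY} for such comparisons. For Gaussian analytic functions the
modulus was recovered from the zeros in~\cite[Theorem~6]{PV}. Li, Liu and
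Najnudel~\cite{LLN} obtain a Blaschke product limit for truncated circular
beta ensembles from independent Verblunsky coefficients. Their family meets
the present one at $\alpha=1$, $\beta=2$.

Several steps follow~\cite{FGHZ}: the angular averages, the Barnes
computation, the rotation by $\theta/N$ that produces the phase, the harmonic
comparison and circular symmetry in Section~\ref{sec:class}, and the
identification of the integer models. In the classification we replace their
mixing lemma by a negative correlation inequality.

\subsection{Organization}

Section~\ref{sec:prelim} contains three elementary facts about the
ensembles. Section~\ref{sec:realization} proves the second-moment bound and
Theorem~\ref{thm:main}. Theorem~\ref{thm:class} is proved in
Sections~\ref{sec:cov} and~\ref{sec:class}, and Theorem~\ref{thm:cont} in
Section~\ref{sec:cont}.

\section{Preliminaries}\label{sec:prelim}

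For the definition and existence of determinantal processes
see~\cite[Chapter~4]{HKPV}. Each $\Xi_{N,\alpha}$ is simple and rotation
invariant, and almost surely avoids any given point. Its intensity
$d\nu_{N,\alpha}(x)=K_{N,\alpha}(x,x)\,d\mu_\alpha(x)$ satisfies
\begin{equation}\label{eq:dom}
 d\nu_{N,\alpha}\le d\nu_{\infty,\alpha}=\frac{\alpha\,dm(x)}{\pi(1-|x|^2)^2}.
\end{equation}
In the variable $t=|x|^2$, the measure on the right is $\alpha(1-t)^{-2}dt$.

\subsection{Local limits and products over the points}

\begin{lemma}\label{lem:local}
Let $\alpha_j\to\alpha>0$ and $N_j\to\infty$, where $N_j=\infty$ is allowed.
For $R<1$ and bounded Borel $\Phi:\Conf\to\R$,
\[
 \E\Phi(\Xi_{N_j,\alpha_j}\cap D_R)\longrightarrow
 \E\Phi(\Xi_{\infty,\alpha}\cap D_R).
\]
\end{lemma}
\begin{proof}
For finite sets, inclusion--exclusion gives
$\Phi(\xi)=\sum_{\eta\subset\xi}\widehat\Phi(\eta)$, where
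$\widehat\Phi(\eta)=\sum_{\zeta\subset\eta}(-1)^{|\eta\setminus\zeta|}\Phi(\zeta)$.
Therefore
\[
 \E\Phi(\Xi_{N,\alpha}\cap D_R)=\sum_{k\ge0}\frac1{k!}\int_{D_R^k}
 \widehat\Phi(\{x_1,\ldots,x_k\})
 \det[K_{N,\alpha}(x_p,x_q)]_{p,q\le k}\,d\mu_\alpha^{\otimes k}.
\]
Here $|\widehat\Phi|\le2^k\sup|\Phi|$, and the determinant lies between $0$
and the product of its diagonal entries. By~\eqref{eq:dom}, the $k$th
integrand relative to $dm^{\otimes k}$ is bounded by $C^k\sup|\Phi|$, with
one constant $C$ for the whole sequence. The kernels and the densities of
$\mu_{\alpha_j}$ converge pointwise, so dominated convergence applies.
\end{proof}

For $N<\infty$ the points have joint density
$\frac1{N!}|\det[e_{p-1}(x_q)]_{p,q\le N}|^2$ relative to
$\mu_\alpha^{\otimes N}$. Expanding the determinants gives Andr\'eief's
identity: for $g\in L^1(\mu_\alpha)$,
\begin{equation}\label{eq:andreief}
 \E\prod_{x\in\Xi_{N,\alpha}}g(x)=\det Q(g),\qquad
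 Q(g)=\Bigl[\int g\,e_p\bar e_q\,d\mu_\alpha\Bigr]_{0\le p,q<N}.
\end{equation}

\begin{lemma}\label{lem:det}
Let $g:\D\to[0,1]$ be Borel. If $N=\infty$, assume that $g=1$ outside a
compact set. Then
\[
 \E\prod_{x\in\Xi_{N,\alpha}}g(x)\le\exp\int(g-1)\,d\nu_{N,\alpha}.
\]
\end{lemma}
\begin{proof}
Let $N<\infty$. Each eigenvalue of $Q(g)$ satisfies
$0\le\lambda\le e^{\lambda-1}$, so $\det Q(g)\le\exp\tr(Q(g)-I)$. This trace
is $\int(g-1)\,d\nu_{N,\alpha}$. The case $N=\infty$ follows by
Lemma~\ref{lem:local} and monotone convergence of the intensities.
\end{proof}

\subsection{Moments at the origin}

\begin{lemma}\label{lem:scalar}
As $N\to\infty$, for every real $u>-1$,
\[
 M_{N,\alpha}(u):=\E|F_{N,\alpha}(0)|^{2u}\to M_\alpha(u),
 \qquad c_{N,\alpha}:=\E\log|F_{N,\alpha}(0)|\to c_\alpha.
\]
\end{lemma}
\begin{proof}
The matrix $Q(|x|^{2u})$ is diagonal, and its entries are ratios of beta
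integrals. Using $G(z+1)=\Gamma(z)G(z)$, we get
\[
 M_{N,\alpha}(u)
 =N^{\alpha u}\prod_{j=1}^N\frac{\Gamma(j+u)\Gamma(j+\alpha)}
                               {\Gamma(j)\Gamma(j+\alpha+u)}
 =M_\alpha(u)N^{\alpha u}
 \frac{G(1+N+u)G(1+N+\alpha)}{G(1+N)G(1+N+\alpha+u)}.
\]
Barnes' asymptotic formula (\cite[Eq.~5.17.5]{DLMF} with Stirling's formula)
says that $\log G(1+y)=\ell(y)+o(1)$ as $y\to+\infty$, where
\[
 \ell(y)=\tfrac12y^2\log y-\tfrac34y^2+\tfrac12y\log2\pi
          -\tfrac1{12}\log y+\text{const}.
\]
Since $\ell''(y)=\log y+o(1)$, the last quotient of $G$-functions has
logarithm
\[
 -\int_0^u\!\int_0^\alpha\ell''(N+s+t)\,dt\,ds+o(1)=-\alpha u\log N+o(1).
\]
This proves the first limit. The convex functions $\log M_{N,\alpha}$ thus
converge pointwise to a differentiable function, so their derivatives at $0$
converge too. These derivatives are $2c_{N,\alpha}$.
\end{proof}

\section{Realization and reconstruction}\label{sec:realization}

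\subsection{The second-moment bound}

Use the Blaschke factors
\[
 b_x(z)=\frac{|x|}{x}\,\frac{x-z}{1-\bar xz},\qquad b_0(z)=z,
\]
so that $b_x(0)=|x|$. Let $0\le R\le R'\le1$, with $R'<1$ if $N=\infty$.
With $A=\{R\le|x|<R'\}$, define
\begin{equation}\label{eq:B}
 B^{N,\alpha}_{R,R'}(z)=\exp\Bigl(-\int_A\log|x|\,d\nu_{N,\alpha}(x)\Bigr)
                 \prod_{x\in\Xi_{N,\alpha}\cap A}b_x(z).
\end{equation}
We drop the superscripts when they are fixed. Note that
$B_{0,R'}=B_{0,R}B_{R,R'}$. Write
$\norm f_r^2=\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^2d\theta$.

\begin{proposition}\label{prop:key}
For $0<r<1$,
\begin{equation}\label{eq:key}
 1+\E\norm{B_{R,R'}-1}_r^2\le\E\norm{B_{R,R'}}_r^2
 \le\exp\Bigl(\alpha\,\frac{1-R^2}{1-r^2}\Bigr).
\end{equation}
Consequently, for compact $L\subset\D$,
\begin{equation}\label{eq:tail}
 \E\sup_L|B_{R,R'}-1|+\E\sup_L|B_{0,R'}-B_{0,R}|\le C\sqrt{1-R},
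\end{equation}
where $C$ depends only on $L$ and on an upper bound for $\alpha$.
\end{proposition}
\begin{proof}
Let $B=B_{R,R'}$. The variable $\log B(0)$ is integrable with mean zero, so
$\E B(0)\ge1$ by Jensen's inequality. By the mean value property,
$\norm{B-1}_r^2=\norm B_r^2-2B(0)+1$. This proves the first inequality
in~\eqref{eq:key}.

For the second, fix $z$ with $|z|=r$. Apply Lemma~\ref{lem:det} with
$g(x)=|b_x(z)|^2$ on $A$ and $g=1$ elsewhere:
\[
 \log\E|B(z)|^2\le\int_A\bigl(|b_x(z)|^2-1-\log|x|^2\bigr)\,d\nu_{N,\alpha}(x).
\]
Put $s=r^2$ and $t=|x|^2$. We have $1-|b_x(z)|^2=(1-s)(1-t)|1-\bar xz|^{-2}$,
and the average of $|1-\bar xz|^{-2}$ over $\arg x$ is $(1-st)^{-1}$. The
integrand therefore has angular average
\[
 -\log t-\frac{(1-s)(1-t)}{1-st}=(t-1-\log t)+\frac{s(1-t)^2}{1-st}.
\]
Both terms are nonnegative, so after averaging we may use~\eqref{eq:dom}.
Since $t-1-\log t=\sum_{n\ge2}(1-t)^n/n$, this gives
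\begin{align*}
 \log\E|B(z)|^2
 &\le\alpha\int_{R^2}^1\Bigl(\sum_{n\ge2}\frac{(1-t)^{n-2}}n
                                   +\frac s{1-st}\Bigr)dt\\
 &\le\alpha(1-R^2)\Bigl(\sum_{n\ge2}\frac1{n(n-1)}+\frac s{1-s}\Bigr)
 =\alpha\,\frac{1-R^2}{1-s},
\end{align*}
which completes~\eqref{eq:key}.

Now choose $r$ with $L\subset D_r$. By~\eqref{eq:key},
$\E\norm{B_{R,R'}-1}_r^2\le C(1-R)$ and $\E\norm{B_{0,R}}_r^2\le C$.
Cauchy's formula gives $\sup_L|fh|\le C\norm f_r\norm h_r$ for $f,h\in\Hol$.
Take $f=B_{R,R'}-1$ and $h=1$ or $h=B_{0,R}$, and apply Cauchy--Schwarz to
the expectation. This yields~\eqref{eq:tail}.
\end{proof}

\subsection{The infinite product}

Let $R_n=1-2^{-n}$, $n\ge0$. For $\xi\in\Conf$, let $f_{n,\xi}$ be the
function $B^{\infty,\alpha}_{R_n,R_{n+1}}$ with $\xi$ in place of the random
configuration. It is a finite product and depends on $\xi$ in a Borel way.
Define the Borel set
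\[
 \mathscr G_\alpha=\Bigl\{\xi:\ 0\notin\xi,\ \
 \sum_{n\ge0}\sup_{|z|\le R_k}|f_{n,\xi}(z)-1|<\infty
 \text{ for every }k\Bigr\}.
\]
By~\eqref{eq:tail}, each of these series has finite mean under $H_\alpha$.
Hence $H_\alpha(\mathscr G_\alpha)=1$. Set
\[
 B_\xi=\prod_{n\ge0}f_{n,\xi}\quad(\xi\in\mathscr G_\alpha),
 \qquad B_\xi=1\quad(\xi\notin\mathscr G_\alpha).
\]
If $f_n\in\Hol\setminus\{0\}$ and $\sum|f_n-1|$ converges locally uniformly,
then $\prod f_n$ converges in $\Hol$, and its zeros are those of the factors,
with multiplicity~\cite[Theorem~15.6]{Ru}. Thus $\xi\mapsto B_\xi$ is a Borel
map into $\Hol$, and
\begin{equation}\label{eq:zeros}
 B_\xi(0)>0\quad\text{for all }\xi,\qquad
 Z(B_\xi)=\xi\quad\text{for }\xi\in\mathscr G_\alpha.
\end{equation}
We complete~\eqref{eq:B} by putting $B^{\infty,\alpha}_{0,1}=B_\Xi$, where
$\Xi=\Xi_{\infty,\alpha}$. This is the almost sure limit of
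$B^{\infty,\alpha}_{0,R_n}$.

\begin{proposition}\label{prop:conv}
If $\alpha_j\to\alpha>0$ and $N_j\to\infty$, with $N_j=\infty$ allowed, then
$B^{N_j,\alpha_j}_{0,1}\Longrightarrow B^{\infty,\alpha}_{0,1}$ in $\Hol$.
\end{proposition}
\begin{proof}
Metrize $\Hol$ by $d(f,h)=\sum_k2^{-k}\min\{1,\sup_{|z|\le R_k}|f-h|\}$.
By~\eqref{eq:tail}, and Fatou's lemma when $N=\infty$, there are
$\varepsilon_n\to0$ with
\[
 \E\,d\bigl(B^{N,\beta}_{0,1},B^{N,\beta}_{0,R_n}\bigr)\le\varepsilon_n
 \qquad\text{for all }N\le\infty,\ 0<\beta\le\sup_j\alpha_j.
\]
For fixed $n$ we have
$B^{N_j,\alpha_j}_{0,R_n}\Longrightarrow B^{\infty,\alpha}_{0,R_n}$. Indeed,
the product in~\eqref{eq:B} converges in law by Lemma~\ref{lem:local}, and
the constant in front of it converges by dominated convergence. For every
bounded $1$-Lipschitz function $\Psi$ on $\Hol$, it follows that
\[
 \limsup_j\bigl|\E\Psi(B^{N_j,\alpha_j}_{0,1})
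              -\E\Psi(B^{\infty,\alpha}_{0,1})\bigr|\le2\varepsilon_n.
\]
Let $n\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Take $\Xi\sim H_\alpha$ and an independent $U$ uniform on $\T$. Define
\begin{equation}\label{eq:F}
 F_\alpha=Ue^{c_\alpha}B_\Xi,\qquad
 T_0(\xi)=-\log B_\xi(0),\qquad P_\xi=B_\xi/B_\xi(0).
\end{equation}
Part~(ii) and the first two assertions of~(i) follow from~\eqref{eq:zeros}.

For the convergence, note that
$c_{N,\alpha}=\frac\alpha2\log N+\int\log|x|\,d\nu_{N,\alpha}$. Hence
\[
 F_{N,\alpha}=U_Ne^{c_{N,\alpha}}B^{N,\alpha}_{0,1},\qquad
 U_N=\prod_{x\in\Xi_{N,\alpha}}\Bigl(-\frac x{|x|}\Bigr).
\]
Let $\theta$ be uniform on $[0,2\pi)$ and independent of $\Xi_{N,\alpha}$.
Multiplying all $N$ points by $e^{i\theta/N}$ preserves their law and turns
$U_N$ into $V_N=e^{i\theta}U_N$. Since $b_{\omega x}(z)=b_x(\bar\omega z)$
for $\omega\in\T$ and $x\neq0$,
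\[
 F_{N,\alpha}\eqd V_Ne^{c_{N,\alpha}}
             B^{N,\alpha}_{0,1}(e^{-i\theta/N}\,\cdot\,).
\]
The variable $V_N$ is uniform and independent of $\Xi_{N,\alpha}$. So
$(V_N,B^{N,\alpha}_{0,1})\Longrightarrow(U,B_\Xi)$ by
Proposition~\ref{prop:conv}. Also $e^{-i\theta/N}\to1$, and
$c_{N,\alpha}\to c_\alpha$ by Lemma~\ref{lem:scalar}. The continuous mapping
theorem gives $F_{N,\alpha}\Longrightarrow F_\alpha$. By Hurwitz's theorem,
$Z$ is continuous on $\Hol\setminus\{0\}$. As
$Z(F_{N,\alpha})=\Xi_{N,\alpha}$, this proves~(i).

For~(iii), write $X=|F_\alpha(0)|^2>0$. Given real $u>-1$, choose $p>1$ with
$pu>-1$. The variables $|F_{N,\alpha}(0)|^{2u}$ converge in law to $X^u$,
and they are bounded in $L^p$ by Lemma~\ref{lem:scalar}. Hence
$\E X^u=\lim M_{N,\alpha}(u)=M_\alpha(u)$. Both sides are analytic on
$\operatorname{Re}u>-1$, so they agree there. Finally,
$M_\alpha(u)\to\infty$ as $u\downarrow-1$, because $G(0)=0<G(\alpha)$. Since
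$X^u\le1+X^w$ for $w\le-1<u<0$, we get $\E X^w=\infty$ for every real
$w\le-1$.
\end{proof}

\section{M\"obius covariance}\label{sec:cov}

Fix $\alpha$ and write $\nu=\nu_{\infty,\alpha}$. For $\phi\in\Aut(\D)$, a
direct computation gives
\begin{equation}\label{eq:mobius}
 \frac{1-z\bar w}{1-\phi(z)\overline{\phi(w)}}
   =C_{1,\phi}(z)\overline{C_{1,\phi}(w)},\qquad
 |C_{1,\phi}(z)|^2=\frac{1-|z|^2}{1-|\phi(z)|^2}=\frac1{|\phi'(z)|}.
\end{equation}
Pulling back by $\phi$ therefore multiplies $K_{\infty,\alpha}(z,w)$ by
$C_{\alpha+1,\phi}(z)\overline{C_{\alpha+1,\phi}(w)}$ and $\mu_\alpha$ by
$|C_{\alpha+1,\phi}|^{-2}$. The correlation measures are unchanged, so
$H_\alpha$ and $\nu$ are invariant. The pseudohyperbolic distance $|b_x(z)|$
is invariant as well. It remains to see that the product does not depend on
the center of the exhausting disks.

\begin{proposition}\label{prop:transport}
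Let $\Xi\sim H_\alpha$ and $\phi\in\Aut(\D)$. Almost surely,
$|\mathcal T_\phi B_\Xi|=|B_{\phi^{-1}\Xi}|$ on $\D$.
\end{proposition}
\begin{proof}
For a relatively compact Borel set $A\subset\D$, put
\[
 W_A(z,\xi)=\exp\Bigl(-\int_A\log|b_x(z)|\,d\nu(x)\Bigr)
                    \prod_{x\in\xi\cap A}|b_x(z)|.
\]
By invariance, $W_{\phi A}(\phi(z),\xi)=W_A(z,\phi^{-1}\xi)$. The average of
$\log|b_x(z)|$ over $\arg x$ is $\log\max\{|x|,|z|\}$, and
\[
 \int_{|x|<|z|}\log\frac{|z|}{|x|}\,d\nu(x)=-\frac\alpha2\log(1-|z|^2).
\]
With $A_n=D_{R_n}$, comparison with~\eqref{eq:B} therefore gives
\begin{equation}\label{eq:Wlimit}
 W_{A_n}(z,\xi)\longrightarrow(1-|z|^2)^{\alpha/2}|B_\xi(z)|,
 \qquad\xi\in\mathscr G_\alpha.
\end{equation}

Jensen's inequality gives $\E W_A(z,\Xi)\ge1$. So, by Lemma~\ref{lem:det},
\[
 1+\E\bigl(W_A(z,\Xi)-1\bigr)^2\le
 \exp\int_A\bigl(|b_x(z)|^2-1-\log|b_x(z)|^2\bigr)\,d\nu(x).
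\]
The integrand is nonnegative. Moving $z$ to $0$ shows that its integral over
$\D$ is $\alpha\int_0^1(t-1-\log t)(1-t)^{-2}dt=\alpha$. Hence
$W_A(z,\Xi)\to1$ in $L^2$ along any sequence of sets that eventually avoid
each compact subset of $\D$. This applies to both set differences in the
identity
\[
 W_{A_n}W_{\phi A_n\setminus A_n}=W_{\phi A_n}W_{A_n\setminus\phi A_n}.
\]
Evaluate it at $(\phi(z),\Xi)$, and use~\eqref{eq:Wlimit} for $\Xi$ and for
$\phi^{-1}\Xi$. For each $z$ we obtain, almost surely,
\[
 (1-|\phi(z)|^2)^{\alpha/2}|B_\Xi(\phi(z))|
       =(1-|z|^2)^{\alpha/2}|B_{\phi^{-1}\Xi}(z)|.
\]
By continuity this holds for all $z$ at once, and by~\eqref{eq:mobius} it is
the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(i)]
Analytic functions of equal modulus differ by a constant factor. Thus
$\mathcal T_\phi B_\Xi=\omega B_{\phi^{-1}\Xi}$, where $\omega\in\T$ is the
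phase of $B_\Xi(\phi(0))$, a Borel function of $\Xi$. In~\eqref{eq:F}, the
variable $U\omega$ is again uniform and independent of $\Xi$. Hence
$\mathcal T_\phi F_\alpha=U\omega e^{c_\alpha}B_{\phi^{-1}\Xi}\eqd F_\alpha$.
\end{proof}

\section{Classification of covariant functions}\label{sec:class}

\subsection{Independence and circular symmetry}

\begin{lemma}\label{lem:indep}
Let $\Xi\sim H_\alpha$, and let $S$ be a real random variable with
$(S,\phi^{-1}\Xi)\eqd(S,\Xi)$ for all $\phi\in\Aut(\D)$. Then $S$ and $\Xi$
are independent.
\end{lemma}
\begin{proof}
For $0\le v\in C_c(\D)$, write $Y_v=\prod_{x\in\Xi}e^{-v(x)}$. We first show
that $\Cov(Y_{v_1},Y_{v_2})\le0$ when $v_1,v_2$ have disjoint supports. Let
$N<\infty$ and $Q_i=Q(1-e^{-v_i})\ge0$. The matrix
$I-Q_1-Q_2=Q(e^{-v_1-v_2})$ is positive definite. So for $0\le t\le1$,
\begin{align*}
 \frac d{dt}\log\det(I-Q_1-tQ_2)&=-\tr\bigl[(I-Q_1-tQ_2)^{-1}Q_2\bigr]\\
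 &\le-\tr\bigl[(I-tQ_2)^{-1}Q_2\bigr]=\frac d{dt}\log\det(I-tQ_2).
\end{align*}
Integration gives $\det(I-Q_1-Q_2)\le\det(I-Q_1)\det(I-Q_2)$, a form of
Fischer's inequality. The claim follows from~\eqref{eq:andreief} and
Lemma~\ref{lem:local}.

Given $v$ and $n$, choose automorphisms $\phi_1,\ldots,\phi_n$ for which the
sets $\phi_k(\supp v)$ are disjoint. The average
$\overline Y=\frac1n\sum_kY_{v\circ\phi_k^{-1}}$ then has variance at most
$1/n$. For a Borel set $J\subset\R$, the hypothesis gives
\[
 |\Cov(\mathbf 1_{\{S\in J\}},Y_v)|
 =|\Cov(\mathbf 1_{\{S\in J\}},\overline Y)|\le n^{-1/2}.
\]
This covariance therefore vanishes. Conditioning on an event $\{S\in J\}$ of
positive probability leaves the Laplace functional of $\Xi$ unchanged, and
hence also its law.
\end{proof}

\begin{lemma}\label{lem:circular}
If $F$ is covariant, then $\omega F\eqd F$ for all $\omega\in\T$.
\end{lemma}
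\begin{proof}
Since $|C_{\alpha,\phi}|=|\phi'|^{-\alpha/2}$, the chain rule gives
$\mathcal T_\psi\mathcal T_\phi=\omega\mathcal T_{\phi\circ\psi}$ with a
constant $\omega\in\T$. This constant satisfies $\omega F\eqd F$. Evaluation
at $0$ shows that $\bar\omega$ is the phase of $C_{\alpha,\phi}(\psi(0))$.
For $\phi^{-1}(0)=1/2$ and $\psi(0)=it$, $|t|<1$, we get
$\omega=e^{i\alpha\arctan(t/2)}$. These values fill an arc, and an arc
generates the group $\T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}(ii)--(iii)}

\begin{proof}
By Theorem~\ref{thm:main}(iii), $\log|F_\alpha(0)|$ has a finite moment
generating function near $0$, with mean $c_\alpha$ and variance $v_\alpha$.
By Theorem~\ref{thm:class}(i), every independent multiple $SF_\alpha$ is
covariant. The Borel functional
\[
 \sigma(f)=\frac{|f(0)|}{e^{c_\alpha}B_{Z(f)}(0)}
\]
satisfies $\sigma(SF_\alpha)=S$ almost surely, so the law of $S$ is
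determined.

Conversely, let $F$ be covariant and satisfy the hypotheses of~(ii). Put
$\Xi=Z(F)$. The quotient $F/(e^{c_\alpha}B_\Xi)$ extends almost surely to a
zero-free analytic function, so the logarithm $h$ of its modulus is harmonic.
Proposition~\ref{prop:transport} gives
$h(\phi(0))=\log\sigma(\mathcal T_\phi F)$ almost surely. Hence each $h(z)$
has the law of $h(0)$, and $h(0)$ is a difference of two $L^2$ variables.
By the mean value property,
\[
 \E\norm{h-h(0)}_r^2=\E\norm h_r^2-\E h(0)^2=0,\qquad 0<r<1.
\]
So $h$ is almost surely constant, and $F=SUe^{c_\alpha}B_\Xi$ with
$S=\sigma(F)$ and $U=F(0)/|F(0)|$.

Constancy of $h$ also gives $\sigma(\mathcal T_\phi F)=S$ almost surely.
Applying $(\sigma,Z)$ to $\mathcal T_\phi F\eqd F$, we get
$(S,\phi^{-1}\Xi)\eqd(S,\Xi)$. Thus $S$ and $\Xi$ are independent by
Lemma~\ref{lem:indep}. Lemma~\ref{lem:circular} gives
$(\omega U,S,\Xi)\eqd(U,S,\Xi)$. Averaging over $\omega$ shows that $U$ is
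uniform and independent of $(S,\Xi)$. In view of~\eqref{eq:F}, this
proves~(ii).

Finally, $\log|F(0)|$ has mean $c_\alpha+\E\log S$ and variance
$v_\alpha+\Var(\log S)$. These equal $c_\alpha$ and $v_\alpha$ exactly when
$S=1$ almost surely, which proves~(iii).
\end{proof}

\section{Continuity and integer parameters}\label{sec:cont}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Part~(i) follows from Proposition~\ref{prop:conv} with $N_j=\infty$,
formula~\eqref{eq:F}, and the continuity of $c_\alpha$.

For~(ii), let $F(z)=\det\bigl(\sum_nG_nz^n\bigr)$. The series converges
locally uniformly almost surely, since $\E\sum_n\norm{G_n}r^n<\infty$ for
$r<1$. Krishnapur's theorem~\cite[Theorem~4]{K}, which we use only here,
states that $Z(F)\sim H_m$. The entries of the series are independent
centered Gaussian analytic functions with covariance $(1-z\bar w)^{-1}$.
By~\eqref{eq:mobius}, each entry $f$ satisfies $f\circ\phi\eqd C_{1,\phi}f$.
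Hence $F\circ\phi\eqd C_{m,\phi}F$.

The squared distances from each column of $G_0$ to the span of the preceding
columns are independent gamma variables of shapes $m,m-1,\ldots,1$. Their
product is $|F(0)|^2$. So $F(0)\ne0$ almost surely, and
\[
 \E|F(0)|^{2u}=\prod_{j=1}^m\frac{\Gamma(j+u)}{\Gamma(j)}=M_m(u),\qquad u>-1.
\]
Thus $\log|F(0)|$ has mean $c_m$ and variance $v_m$, and
Theorem~\ref{thm:class}(iii) gives $F\eqd F_m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BY} B.~B{\l}aszczyszyn and D.~Yogeshwaran,
\emph{Clustering comparison of point processes with applications to random
geometric models}, arXiv:1212.5285.

\bibitem{Bo} G.~Bomash,
\emph{A Blaschke-type product and random zero sets for Bergman spaces},
Ark. Mat. \textbf{30} (1992), 45--60.

\bibitem{B18} A.~I. Bufetov,
\emph{Quasi-symmetries of determinantal point processes},
Ann. Probab. \textbf{46} (2018), 956--1003.

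\bibitem{B22} A.~I. Bufetov,
\emph{The conditional measures for the determinantal point process with the
Bergman kernel}, arXiv:2112.15557.

\bibitem{BQ} A.~I. Bufetov and Y.~Qiu,
\emph{Determinantal point processes associated with Hilbert spaces of
holomorphic functions}, Comm. Math. Phys. \textbf{351} (2017), 1--44.

\bibitem{FGHZ} X.~Fang, F.~Guo, S.~Hou and Q.~Zhou,
\emph{Canonical analytic realizations of hyperbolic determinantal processes},
arXiv:2609.15506.

\bibitem{HKPV} J.~B. Hough, M.~Krishnapur, Y.~Peres and B.~Vir\'ag,
\emph{Zeros of Gaussian Analytic Functions and Determinantal Point
Processes}, University Lecture Series 51, Amer. Math. Soc., 2009.

\bibitem{K} M.~Krishnapur,
\emph{From random matrices to random analytic functions},
Ann. Probab. \textbf{37} (2009), 314--346.

\bibitem{Le} E.~LeBlanc,
\emph{A probabilistic zero set condition for the Bergman space},
Michigan Math. J. \textbf{37} (1990), 427--438.

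\bibitem{LLN} Y.~Li, M.~Liu and J.~Najnudel,
\emph{Bulk limits of the truncated circular beta ensembles},
arXiv:2610.27753.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions},
\url{https://dlmf.nist.gov/}.

\bibitem{PV} Y.~Peres and B.~Vir\'ag,
\emph{Zeros of the i.i.d.\ Gaussian power series: a conformally invariant
determinantal process}, Acta Math. \textbf{194} (2005), 1--35.

\bibitem{Ru} W.~Rudin,
\emph{Real and Complex Analysis}, 3rd ed., McGraw--Hill, 1987.

\end{thebibliography}
\end{document}
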